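\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\vB}{\mathbf B}
\newcommand{\vE}{\mathbf E}
\newcommand{\vN}{\mathbf N}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Cross varieties of semigroups]{Cross varieties of semigroups whose completely regular members are orthodox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1971, Evans asked which semigroup varieties have finitely many subvarieties. We answer this question, and describe the Cross varieties, in three large classes. The first consists of all varieties whose completely regular members are orthodox, have abelian subgroups and do not include all regular bands. It contains just one almost Cross variety. The second consists of all varieties with locally finite groups that lie above a certain aperiodic Cross variety. The third consists of all varieties of nilpotent extensions of orthogroups, and there the answer is given modulo groups. In particular, the Oates--Powell theorem extends to finite nilpotent extensions of orthogroups.
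\end{abstract}

\keywords{Semigroup, variety, Cross variety, small variety, orthogroup}
\subjclass[2020]{20M07}

\maketitle

\section{Introduction}

A variety is \emph{small} if its subvariety lattice is finite. It is \emph{Cross} if, in addition, it has a finite identity basis and a finite generator. A minimal non-Cross variety is said to be \emph{almost Cross}. By the theorem of Oates and Powell~\cite{OP}, every finite group generates a Cross variety. It is an old problem to find out how much of this theorem survives for monoids and for semigroups.

For aperiodic monoids the answer is now known. Gusev~\cite{G20} found the nine almost Cross varieties of aperiodic monoids with commuting idempotents. Gusev, Lee and Zhang~\cite{GLZ} treated $\mathcal J$-trivial monoids, and Gusev~\cite{G26} then proved that there are exactly 22 almost Cross varieties of aperiodic monoids. Small varieties of aperiodic monoids with central idempotents are described in~\cite{G25}.

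The original question concerns semigroups: Evans~\cite{Evans} asked in 1971 for a description of small semigroup varieties. The results on monoids do not help here, because a monoid that is not completely regular never generates a small semigroup variety. Answers are known for permutative varieties and for varieties of bands; see the survey~\cite{SVV}. Rasin~\cite{Rasin} extended the Oates--Powell theorem to \emph{orthogroups}, that is, to unions of groups whose idempotents form a subsemigroup. Semigroups whose square is a band or a union of groups were studied by Gerhard~\cite{Gerhard} and by Ershova and Volkov~\cite{EV}. In the opposite direction, Sapir~\cite{Sapir} discovered that the join of two Cross varieties need not be small.

There is one evident obstruction to being small, namely the variety
\[
\vN=\var\{x^2y\approx x^2,\ xy\approx yx\}.
\]
We show that it is the only obstruction in a wide class. Let $L_2^1$ and $R_2^1$ be the two-element left zero and right zero semigroups with an identity element adjoined. Together they generate the variety of regular bands. We call a variety \emph{admissible} if its completely regular members are orthogroups with abelian subgroups, and it omits at least one of $L_2^1$ and $R_2^1$. The following varieties are admissible: permutative varieties, varieties of aperiodic semigroups with commuting idempotents, varieties generated by finite $\mathcal R$-trivial semigroups, and indeed all aperiodic varieties that do not contain all regular bands.

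We prove that an admissible variety is Cross if and only if it excludes $\vN$. None of the three requirements in the definition of admissibility can be dropped. More precisely, we exhibit an aperiodic Cross variety $\vU$ such that a variety containing $\vU$ is Cross if and only if it is admissible and excludes $\vN$. We also describe, modulo groups, the small and the Cross varieties of nilpotent extensions of arbitrary orthogroups. We do not solve Evans's problem in full. For example, it remains open for aperiodic varieties that contain all regular bands, contain neither $\vU$ nor its dual, and do not consist of nilpotent extensions of bands.

The article has six sections. Section~\ref{sec:prelim} collects the background. Non-small varieties are constructed in Section~\ref{sec:U}. Admissible varieties are treated in Section~\ref{sec:adm}, and nilpotent extensions of orthogroups in Section~\ref{sec:nil}. The main theorem and its corollaries are stated and proved in Section~\ref{sec:main}.

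\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and identities}

All varieties are semigroup varieties. Words are elements of the free monoid over a countably infinite alphabet $X$. Both sides of an identity are non-empty words, and an \emph{endomorphism} sends letters to non-empty words. We write $|w|$ for the length of a word $w$, $\con(w)$ for the set of its letters, and $\occ_x(w)$ for the number of occurrences of $x$ in $w$.

The word $\ini(w)$ is obtained by keeping only the first occurrence of each letter of $w$, and $\fin(w)$ by keeping only the last one. An identity $u\approx v$ holds in $L_2^1$ exactly when $\ini(u)=\ini(v)$, and in $R_2^1$ exactly when $\fin(u)=\fin(v)$. Let $w[i]$ denote the longest prefix of $w$ with at most $i$ distinct letters. Thus, if $\ini(w)=z_1\cdots z_r$, then $w[r]=w$, and for $i<r$ the prefix $w[i]$ is followed by the first occurrence of $z_{i+1}$.

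The subvariety of $\vV$ defined by an identity $\sigma$ is denoted by $\vV\{\sigma\}$. The variety defined by all identities of $\vV$ in at most $N$ letters is denoted by $\vV^{(N)}$. The varieties $\vV$ and $\vV^{(N)}$ have the same $N$-generated members. A small locally finite variety is finitely generated~\cite[Lemma~2.1]{JL}, and subvarieties of a Cross variety are Cross.

\begin{lemma}
\label{L:bounded}
Let $\vV$ be a locally finite variety. If there is $N$ such that $\vW=\vW^{(N)}$ for all $\vW\subseteq\vV$, then $\vV$ is Cross.
\end{lemma}

\begin{proof}
The free semigroup of rank $N$ in $\vV$ is finite. Hence $\vV^{(N)}$ is finitely based by Birkhoff's theorem. Every subvariety of $\vV$ is determined by a congruence on this finite semigroup, so $\vV$ is small and therefore finitely generated.
\end{proof}

\subsection{The variety $\vN$}

The variety $\vN$ is not small, because its subvarieties given by $x_1\cdots x_r\approx 0$ are pairwise distinct. By~\cite[Theorem~2]{SS} and~\cite[Proposition~2.11]{Vernikov}, a variety excludes $\vN$ if and only if it satisfies an identity
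\[
x_1\cdots x_k\approx x_1\cdots x_{i-1}(x_i\cdots x_j)^{n+1}x_{j+1}\cdots x_k
\]
with $n\ge1$ and $1\le i\le j\le k$. We use this fact in the following form.

\begin{lemma}
\label{L:degree}
A variety excludes $\vN$ if and only if, for some $k,n\ge1$, it satisfies
\[
\delta_{k,n}:\quad x_1\cdots x_k\,(y_1\cdots y_k)\,z_1\cdots z_k\approx x_1\cdots x_k\,(y_1\cdots y_k)^{n+1}z_1\cdots z_k.\qed
\]
\end{lemma}

In particular, such a variety is periodic. Once $k$ is fixed, a word of length at least $k$ is called \emph{long}, and any other word is called \emph{short}.

\subsection{Orthogroups and long words}

A completely regular semigroup is a semilattice of completely simple semigroups, called its \emph{components}. It is an orthogroup if and only if each component is a rectangular group, that is, the direct product of a rectangular band and a group~\cite{PR}. In a rectangular group, $set=st$ for all elements $s,t$ and every idempotent $e$.

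In the next lemma, $\equiv$ is a congruence on $X^+$ such that $m\equiv m^{n+1}$ for every long word $m$. The classes of long words then form a completely regular semigroup $O$, and we assume that $O$ is an orthogroup. Words are identified with their classes, and Green's relations refer to $O$.

\begin{lemma}
\label{L:long}
Let $m$ and $m'$ be long words with $\con(m)=\con(m')$.
\begin{itemize}
\item[(i)] The words $m$ and $m'$ lie in the same component. If $\con(w)\subseteq\con(m)$, then $mw\gR m$ and $wm\gL m$.
\item[(ii)] Put $e=m^n$. The map $w\mapsto ewe$ is a homomorphism from the free monoid over $\con(m)$ to the maximal subgroup containing $e$. If $m\gR m'$, $m\gL m'$ and $eme\equiv em'e$, then $m\equiv m'$.
\item[(iii)] If $R_2^1$ does not embed in $O$ and $m,m'$ have the same suffix of length $k$, then $m\gL m'$. The dual statement holds as well.
\end{itemize}
\end{lemma}

\begin{proof}
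(i) Let $\eta$ map $O$ onto its semilattice of components. For any word $w$ we have $mw\equiv m\cdot w(mw)^n$, whence $\eta(mw)\le\eta(m)$. Dually, $\eta(wm)\le\eta(m)$. It follows that $\eta(mw)=\eta(mwm)=\eta(wm)$, and therefore
\[
\eta(mww')=\eta(mw\cdot w'm)=\eta(mw)\,\eta(mw').
\]
So, for non-empty $w$, the element $\eta(mw)$ is the product of the elements $\eta(mx)$ with $x\in\con(w)$. If $\con(w)\subseteq\con(m)$, then $\eta(m)=\eta(mm)\le\eta(mw)\le\eta(m)$. In particular, $\eta(m)=\eta(mm')=\eta(m')$. Finally, $mw\equiv m\cdot m^nw$ and both factors lie in one component, so $mw\gR m$. Dually, $wm\gL m$.

(ii) By (i), the words $ew$ and $w'e$ lie in the component of $e$. Hence $ew\cdot w'e\equiv ew\cdot e\cdot w'e$. The second claim is a property of rectangular groups.

(iii) Let $f$ be the common suffix, and put $g=f^n$. Then $mg\equiv m$ and $m'g\equiv m'$. If $g$ lies in the component of $m$, then $m\gL g\gL m'$. Otherwise, consider the idempotents $s=(gm)^n$ and $s'=(gm')^n$. We have $s\gL m$ and $s'\gL m'$, and $g$ acts as an identity on both $s$ and $s'$. If $s$ and $s'$ were not $\mathcal L$-related, then $\{g,s,ss'\}$ would be a copy of $R_2^1$.
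\end{proof}

Note that, for $m$ and $m'$ as in the lemma, $m\gR m'$ is equivalent to $m^nm'\equiv m'$.

\section{The semigroup $K$ and the variety $\vU$}
\label{sec:U}

Put
\[
K=\langle e,s\mid e^2=e,\ s^2=ese=0\rangle=\{e,s,es,se,ses,0\}.
\]
A product $xyz$ in $K$ is zero unless $y=e$. Hence $K$ satisfies $xyz\approx xy^2z$. For a prime $q$, let $C_q$ be the Rees matrix semigroup $\{0,1\}\times\mathbb Z_q\times\{0,1\}$ with multiplication
\[
(i,\gamma,j)(i',\gamma',j')=(i,\ \gamma+\gamma'+ji',\ j').
\]

The phenomenon in the group case of the next proposition goes back to Sapir~\cite{Sapir}. We give a short proof of the version that we need.

\begin{proposition}
\label{P:K}
Let $C$ be a finite non-abelian group or one of the semigroups $C_q$. Then the variety $\vV=\var(K\times C)$ is not small.
\end{proposition}

\begin{proof}
If $C$ is a group, we may assume that all its proper subgroups are abelian. In this case, let $n$ be the exponent of $C$ and put $w_r=\prod_{i=1}^r x_i^{n-1}z_i^{n-1}x_iz_i$. If $C=C_q$, put $n=q$ and $w_r=x_1^q\cdots x_r^q$. In both cases $\vV$ satisfies $xyz\approx xy^{n+1}z$.

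We first check that, for $R>2r$ and any endomorphism $\varphi$,
\begin{equation}
\label{rank}
C\ \text{ violates the identity }\ y\varphi(w_r)y\approx yw_Ry.
\end{equation}

Suppose that $C$ is a group. It is solvable~\cite{MM}, so it has an abelian normal subgroup $A$ of prime index $q$. Take $g\notin A$ and a non-central element $h\in A$. Send $x_1,\dots,x_R$ to $g^{c_1},\dots,g^{c_R}$, where $0\le c_i<q$, and send all other letters into $A$. The images in $C/A$ of the $2r$ words $\varphi(x_j),\varphi(z_j)$ with $j\le r$ are linear forms in $(c_1,\dots,c_R)$. Choose a non-zero vector on which they all vanish, and an index $i$ with $c_i\ne0$. Send $z_i$ to $h$ and all remaining letters to $1$. Then $\varphi(w_r)$ takes the value $1$, while $w_R$ takes the value $[g^{c_i},h]\ne1$.

Suppose now that $C=C_q$. Given distinct letters $x,x'$, send $x$ to $(0,0,1)$, $x'$ to $(1,0,0)$, and all other letters to $(0,0,0)$. The middle coordinate of the value of a word counts its factors $xx'$ modulo $q$. This count is non-zero for $R+1$ pairs $(x,x')$ in $yw_Ry$. In $y\varphi(w_r)y$, the factors lying inside the copies of the words $\varphi(x_j)$ contribute multiples of $q$, so the count is non-zero for at most $2r+1$ pairs. This proves~\eqref{rank}.

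The identity $\sigma_r:\ yw_ry\approx yw_ry^{n+1}$ fails in $K$. We claim that $\vV\{\sigma_r\}$ violates $\sigma_R$ whenever $R>2r$. Then the varieties $\vV\{\sigma_{3^i}\}$ are pairwise distinct. It suffices to show that the $\vV$-class of $yw_Ry$ is closed under applications of $\sigma_r$.

Let $w$ belong to this class. Sending $y$ to $s$ and all other letters to $e$, we see that $w=ymy$ with $y\notin\con(m)$. Suppose that $w=c\varphi(u)c'$, where $u$ is a side of $\sigma_r$. If $c'$ is non-empty, then the application of $\sigma_r$ is a consequence of $xyz\approx xy^{n+1}z$. If $c'$ is empty, then $\varphi(y)$ ends with $y$. Since $y$ occurs in $w$ only at the two ends, $c$ is empty, $\varphi(y)=y$ and $u=yw_ry$. This contradicts~\eqref{rank}.
\end{proof}

Put
\[
\vU=\var\{x_1x_2yz\approx x_1x_2y^2z,\ \ x_1x_2ytyz\approx x_1x_2ytz\}.
\]
Clearly, $K$ and $L_2^1$ belong to $\vU$. The variety $\vU$ is aperiodic and contains neither $R_2^1$ nor $\vN$.

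A non-trivial identity holds in $\vU$ if and only if it has the form $amb\approx am'b$, where $|a|=2$, $|b|=1$ and $\ini(m)=\ini(m')$. Indeed, the defining identities reduce $amb$ to $a\ini(m)b$. Conversely, the identities of this form, together with the trivial ones, constitute a fully invariant congruence.

The words in the next proof are modelled on those used by Gusev and Vernikov~\cite{GV} to construct an infinite chain of monoid varieties.

\begin{proposition}
\label{P:U}
The variety $\vV=\vU\vee\var R_2^1$ is not small.
\end{proposition}

\begin{proof}
For $r\ge1$, put
\[
P_r=t_1\cdot t_3t_2\cdot t_5t_4\cdots t_{2r+1}t_{2r},\qquad
Q_r=t_{2r+1}t_{2r+2}\cdot t_{2r-1}t_{2r}\cdots t_1t_2.
\]
The identity
\[
\tau_r:\quad xy\,P_r\,x\,t_{2r+2}\,Q_r\,y\approx xy\,P_r\,t_{2r+2}\,x\,Q_r\,y
\]
fails in $\vU$. We show that $\vV\{\tau_R\}$ violates $\tau_r$ for $R>r$, which proves the proposition.

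Let $w$ be $\vV$-equivalent to the left-hand side of $\tau_r$. Then $w=xymy$ with $\ini(m)=P_rxt_{2r+2}$ and $\fin(m)=xQ_r$. Suppose that $w=c\varphi(u)c'$, where $u$ is a side of $\tau_R$, and that the application of $\tau_R$ leads out of the $\vV$-class of $w$. This application interchanges the adjacent factors $\varphi(x)$ and $\varphi(t_{2R+2})$ inside $m$. It does not change $\fin(w)$, because $t_{2R+2}$ occurs in $Q_R$. Hence it changes $\ini(m)$.

So some letter of $\varphi(x)$ does not occur in $m$ to the left of the interchanged factors. This letter occurs in the first copy of $\varphi(x)$, so that occurrence is one of the first two letters of $w$. The letter also occurs in $m$, and $y\notin\con(m)$. Therefore the letter is $x$, the word $c$ is empty, and $\varphi(x)=x$. Now $\varphi(y)$ begins with $y$, which forces $\varphi(y)=y$ and $c'$ to be empty. Thus $m$ begins with $\varphi(P_R)$, ends with $\varphi(Q_R)$, and $x\notin\con(\varphi(P_R))$.

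Put $T_j=\{t_1,\dots,t_j\}$ and $Z_j=\con(\varphi(t_1\cdots t_j))$. Then $Z_{2R+1}\subseteq T_{2r+1}$. For $j\le 2R+1$, the set $Z_j$ is the content of a prefix of $m$ if $j$ is odd, and of a suffix of $m$ if $j$ is even. By the form of $\ini(m)$ and $\fin(m)$:
\begin{itemize}
\item a prefix of $m$ with content in $T_{2i}$, where $1\le i\le r$, has content in $T_{2i-1}$;
\item a suffix of $m$ with content in $T_{2i+1}$, where $0\le i\le r$, has content in $T_{2i}$.
\end{itemize}
Since $Z_{j-1}\subseteq Z_j$, induction gives $Z_{2R+1-l}\subseteq T_{2r+1-l}$ for $l=0,\dots,2r+1$. In particular, $Z_{2(R-r)}$ is empty, a contradiction.
\end{proof}

\section{Admissible varieties}
\label{sec:adm}

The aim of this section is the following statement.

\begin{proposition}
\label{P:adm}
Every admissible variety that satisfies $\delta_{k,n}$ is Cross.
\end{proposition}

Fix $k$ and $n$. Two words $p,p'$ are \emph{alike} if either $p=p'$, or they are both long, have the same suffix of length $k$, and satisfy $\occ_x(p)\equiv\occ_x(p')\pmod n$ for all letters $x$. This is an equivalence relation, and it is preserved by right multiplication by a word.

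Two long words $m,m'$ are \emph{similar} if they have the same prefix of length $k$, $\ini(m)=\ini(m')$, and $m[i]$ and $m'[i]$ are alike for all $i$.

\begin{lemma}
\label{L:similar}
Let $\vW$ be an admissible variety that satisfies $\delta_{k,n}$ and omits $R_2^1$. If $m,m'$ are similar and $a,b$ are long, then $\vW$ satisfies $amb\approx am'b$. Consequently, $\vW$ is locally finite.
\end{lemma}

\begin{proof}
Write $u\equiv v$ if $\vW$ satisfies $aub\approx avb$ for all long $a,b$. This is a congruence whose quotient lies in $\vW$, so Lemma~\ref{L:long} applies to it. Let $\ini(m)=z_1\cdots z_r$. We prove by induction on $i\le r$ that $m[i]$ and $m'[i]$ are equal or congruent. If one of them is short, they are equal. Suppose that both are long.

If $m[i-1]z_i$ is long, then so is $m'[i-1]z_i$, and these two words are congruent by induction. They are $\mathcal R$-related to $m[i]$ and $m'[i]$, respectively, by Lemma~\ref{L:long}(i). If $m[i-1]z_i$ is short, then the common prefix of length $k$ of $m$ and $m'$ has content $\{z_1,\dots,z_i\}$ and is $\mathcal R$-related to both $m[i]$ and $m'[i]$. In either case $m[i]\gR m'[i]$.

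Further, $m[i]\gL m'[i]$ by Lemma~\ref{L:long}(iii). The subgroups are abelian of exponent dividing $n$, so Lemma~\ref{L:long}(ii) gives $m[i]\equiv m'[i]$.

Local finiteness follows because there are only finitely many similarity classes over a finite alphabet.
\end{proof}

The next lemma is the key step. Up to similarity, it retracts a word onto boundedly many factors while preserving a chosen prefix of a second word.

\begin{lemma}
\label{L:retract}
There is a number $N\ge 6k$, depending only on $k$ and $n$, with the following property. Let $m$ be a long word and $p$ a possibly empty prefix of $m$ with $j$ distinct letters. Let $p'$ be a word such that $\ini(p')=\ini(p)$ and $p'[i]$, $p[i]$ are alike for all $i<j$. Let $M$ be a set of at most $6k$ letters that contains the first $k$ letters of $m$. Then there is an endomorphism $\varphi$ such that
\begin{itemize}
\item[(a)] $\varphi$ fixes every letter of $M$ and takes at most $N$ distinct values on letters;
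\item[(b)] $\varphi(m)$ is similar to $m$;
\item[(c)] $\ini(\varphi(p'))=\ini(p')$, and $\varphi(p')[i]$, $p'[i]$ are alike for all $i\le j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ini(m)=z_1\cdots z_r$, and put $Y_1=\con(p)$ and $Y_2=\con(m)\setminus Y_1$. By the \emph{tail letters} of a word we mean its last $k$ letters, or all its letters if it is short.

Let $M_1$ consist of $M$ and the tail letters of $p$, $p'$ and $m$. Let $t_2$ be the first letter of $m$ outside $Y_1\cup M_1$, if there is one, and write $m=g_2t_2h_2$ with $t_2\notin\con(g_2)$. Call the following words \emph{protected}:
\begin{itemize}
\item the words $p$, $p'$ and $m$;
\item the words $m[i]$ such that $z_{i+1}\in Y_2$ and $z_{i+1}$ does not come after $t_2$ in $\ini(m)$.
\end{itemize}
If $t_2$ does not exist, the last restriction is void. There are at most $|M_1|+4\le 9k+4$ protected words.

Let $M_2$ consist of $M_1$ and the tail letters of all protected words. Then $M_2\subseteq Y_1\cup M_1$, and $|M_2|$ is bounded in terms of $k$. Let $t_1$ be the first letter of $p$ outside $M_2$, if there is one, and write $p=g_1t_1h_1$ with $t_1\notin\con(g_1)$. For $l=1,2$, the letter $t_l$ exists whenever $Y_l\setminus M_2\ne\emptyset$, and then we put $e_l=(t_lh_l)^n$.

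Partition each set $Y_l\setminus M_2$ into classes: two letters lie in the same class if their numbers of occurrences are congruent modulo $n$ in every protected word. There are at most $2n^{9k+4}$ classes in all. Choose a representative $y$ of each class, and let $\pi_y$ be the product of all letters of that class. Define
\[
\varphi(y)=
\begin{cases}
y&\text{if }y\in M_2,\\
e_l\pi_y&\text{if }y\in Y_l\setminus M_2\text{ is a representative},\\
e_l&\text{if }y\in Y_l\setminus M_2\text{ is not a representative}.
\end{cases}
\]
Send all remaining letters to one letter of $M$. Then (a) holds for a suitable $N=N(k,n)$. Also, $\varphi$ maps the letters of $Y_1$ to words over $Y_1$, and the letters of $m$ to words over $\con(m)$.

Every protected word $w$ is alike to $\varphi(w)$. Indeed, its tail letters are fixed. Moreover, the factors $e_l$ contribute nothing modulo $n$. So a letter $x$ from the class with representative $y$ occurs in $\varphi(w)$ a number of times congruent to $\occ_y(w)$, and hence to $\occ_x(w)$. The number of occurrences of a fixed letter is unchanged modulo $n$.

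(b) The first $k$ letters of $m$ are fixed. The letters of $g_1$ are fixed too, and $\varphi(t_1)$ begins with $t_1h_1$. So $\varphi(p)$ begins with $p$ and has content $Y_1$; if $t_1$ does not exist, then simply $\varphi(p)=p$. Thus $\ini(\varphi(m))$ begins with $z_1\cdots z_j$, and $\varphi(m)[i]=m[i]$ for $i<j$.

Suppose that $z_{i+1}\in Y_2$ does not come after $t_2$. Then $m[i]$ begins with $p$, and its letters outside $Y_1$ are fixed. Hence $\varphi(m[i])$ has the same content as $m[i]$. Since $\varphi(z_{i+1})$ begins with $z_{i+1}$, the first occurrence of $z_{i+1}$ in $\varphi(m)$ directly follows $\varphi(m[i])$. This prefix is alike to $m[i]$ because $m[i]$ is protected.

Finally, if $t_2$ exists, then $\varphi(m)$ begins with $\varphi(g_2)t_2h_2$, where $\varphi(g_2)$ is alike to $g_2$ and has the same content. This takes care of the letters that come after $t_2$. As $\varphi(m)$ is alike to $m$, claim (b) follows.

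(c) If $t_1$ does not exist, then $\varphi(p')=p'$. Otherwise, let $g'$ be the prefix of $p'$ preceding the first occurrence of $t_1$. It is alike to $g_1$ and has the same content, so its letters are fixed. Hence $\varphi(p')$ begins with $g't_1h_1$ and has content $Y_1$. This gives $\ini(\varphi(p'))=\ini(p')$.

For $i<j$, the word $\varphi(p')[i]$ either equals $p'[i]$, or has the form $g'w$ where $g_1w=p[i]$. In both cases it is alike to $p'[i]$. For $i=j$, use the fact that $p'$ is protected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:adm}]
By symmetry, we may assume that the given variety omits $R_2^1$. Let $\vW$ be any of its subvarieties, let $N$ be as in Lemma~\ref{L:retract}, and put $\vW'=\vW^{(N)}$. By Lemmas~\ref{L:bounded} and~\ref{L:similar}, it suffices to prove that $\vW'=\vW$.

The variety $\vW'$ satisfies $\delta_{k,n}$ and has the same $3$-generated members as $\vW$. Hence it is admissible and omits $R_2^1$, so Lemma~\ref{L:similar} applies to it.

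Let $u\approx v$ hold in $\vW$. If an endomorphism $\varphi$ takes at most $N$ values on letters, then $\varphi(u)\approx\varphi(v)$ holds in $\vW'$. Indeed, it is a substitution instance of the identity obtained from $u\approx v$ by identifying letters with equal images.

If $|u|,|v|<3k$, then $u\approx v$ has fewer than $N$ letters, and we are done. So let $u=amb$, where $|a|=|b|=k$ and $m$ is long. Apply Lemma~\ref{L:retract} with $p$ and $p'$ empty, and with $M$ consisting of the first $2k$ and the last $k$ letters of $u$ and of $v$. Then $\vW'$ satisfies
\[
u\approx a\varphi(m)b=\varphi(u)\approx\varphi(v).
\]
If $|v|<3k$, then $\varphi(v)=v$, and we are done again. Otherwise, $\varphi(v)$ has the same first $2k$ and last $k$ letters as $v$. Replacing $u$ by $\varphi(v)$, we may assume that $u=amb$ and $v=am'b$, where $|a|=|b|=k$ and the long words $m,m'$ have the same prefix of length $k$.

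Let $\ini(m')=z_1\cdots z_r$. Let $j\le r$ be the largest number such that $\ini(m)$ begins with $z_1\cdots z_j$ and $m[i]$, $m'[i]$ are alike for all $i<j$. Among the words of the above form that are $\vW'$-equivalent to $u$, choose one with the largest $j$, and call it $u$ again.

Apply Lemma~\ref{L:retract} with $p=m[j]$ and $p'=m'[j]$. For $M$ take the letters of $a$ and $b$, the first $k$ letters of $m$, and also $z_{j+1}$ if $j<r$. As before, $\vW'$ satisfies $u\approx\varphi(v)=a\varphi(m')b$.

If $j<r$, then $\varphi(m')$ begins with $\varphi(p')z_{j+1}$. By (c), this contradicts the maximality of $j$. Hence $j=r$ and $p'=m'$. Now (c) shows that $\varphi(m')$ is similar to $m'$, so $\vW'$ satisfies $\varphi(v)\approx v$. Thus $u\approx v$ holds in $\vW'$.
\end{proof}

\section{Nilpotent extensions of orthogroups}
\label{sec:nil}

We say that a variety \emph{consists of nilpotent extensions of orthogroups} if its completely regular members are orthogroups and, for some $k$ and $n$, it satisfies
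\begin{equation}
\label{nilext}
x_1\cdots x_k\approx(x_1\cdots x_k)^{n+1}.
\end{equation}
Replacing $n$ by $kn$, we may assume that $x^n$ is a long word and represents an idempotent. Such a variety is then contained in
\[
\vE=\var\{\eqref{nilext},\ x^{2n}\approx x^n,\ (x^ny^n)^2\approx x^ny^n\}.
\]
Lemma~\ref{L:long} applies to the fully invariant congruence of any subvariety of $\vE$. Let $\vB$ be the variety of all bands.

\begin{proposition}
\label{P:nil}
Let $\vV\subseteq\vE$ and $\vB\nsubseteq\vV$. If the groups in $\vV$ form a small \textup[Cross\textup] variety, then $\vV$ is small \textup[respectively, Cross\textup].
\end{proposition}

The proof adapts the recursion on prefixes and suffixes that goes back to Green and Rees~\cite{GR} and that Pol\'ak~\cite{Polak} developed for completely regular semigroups.

For an identity $\sigma:p\approx p'$, choose new letters $y,y',z$, put $g=y^npp'y'$, and let
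\[
\lambda(\sigma):\quad (gpz)^n\,gp'z\approx gp'z.
\]
This identity says that $gpz\gR gp'z$.

\begin{lemma}
\label{L:lambda}
A variety $\vW\subseteq\vE$ satisfies $\lambda(\sigma)$ if and only if, in $\vW$,
\begin{equation}
\label{star}
g\varphi(p)w\gR g\varphi(p')w
\end{equation}
for every endomorphism $\varphi$, every non-empty word $w$, and every long word $g$ that contains all letters of $\varphi(pp')$. The identities $\sigma$ with this property form the equational theory of a subvariety $\vW^\lambda$ of $\vW$.
\end{lemma}

\begin{proof}
Clearly, \eqref{star} implies $\lambda(\sigma)$. Conversely, Lemma~\ref{L:long}(i) gives a non-empty word $h$ such that $g^n\varphi(pp')h\approx g$ holds in $\vW$. Substituting $g,h,w$ for $y,y',z$ in $\lambda(\sigma)$ and applying $\varphi$ to the other letters, we get~\eqref{star}.

Condition~\eqref{star} is symmetric in $p$ and $p'$, holds for all identities of $\vW$, and is preserved by substitutions and by multiplication on either side. It is also transitive. Indeed, given $p\approx p'$ and $p'\approx p''$, we may redefine $\varphi$ so that the letters of $p'$ not occurring in $pp''$ go to letters of $g$.
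\end{proof}

The variety $\vW^\rho$ is defined dually. Let $\Phi$ be the set of all identities whose sides have length at most $4kn$. Up to renaming letters, $\Phi$ is finite.

\begin{lemma}
\label{L:inclusion}
Let $\vW_1,\vW_2\subseteq\vE$. Suppose that
\begin{itemize}
\item[(a)] every identity from $\Phi$ that holds in $\vW_1$ holds in $\vW_2$;
\item[(b)] every group in $\vW_2$ lies in $\vW_1$;
\item[(c)] either $L_2^1\in\vW_1$ and $\vW_2^\lambda\subseteq\vW_1^\lambda$, or $L_2^1$ lies in neither $\vW_1$ nor $\vW_2$;
\item[(d)] the dual of \textup{(c)} holds.
\end{itemize}
Then $\vW_2\subseteq\vW_1$.
\end{lemma}

\begin{proof}
Let $u\approx v$ hold in $\vW_1$. If both sides are short, use (a). If $u$ is short and $v$ is long, then $u\approx u^{n+1}$ holds in $\vW_1$, hence in $\vW_2$, and we replace $u$ by $u^{n+1}$. So we may assume that $u$ and $v$ are long.

If $\con(u)\ne\con(v)$, then $\vW_1$ contains no non-trivial semilattice and therefore satisfies $x^ny^nx^n\approx x^n$. So does $\vW_2$. In both varieties, all long words then lie in one component, and we may replace $u$ and $v$ by $u(uv)^nu^n$ and $v(uv)^nv^n$. Thus we may assume that $\con(u)=\con(v)$.

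Let $a$ and $a'$ be the prefixes of length $k$ of $u$ and $v$. We show that $u\gR v$ in $\vW_2$.

\smallskip
\emph{Case} 1: $L_2^1\notin\vW_1$. In $u\approx v$, replace every letter outside $\con(aa')$ by a letter of $a$. By the dual part of Lemma~\ref{L:long}(iii), we get $aa'\gR a'a$ in $\vW_1$. This relation is expressed by an identity from $\Phi$. So $\vW_2$ satisfies $a'a\approx aa'h$ for some word $h$ over $\con(aa')$. The same lemma now gives $v\gR a'au\approx aa'hu\gR u$ in $\vW_2$.

\smallskip
\emph{Case} 2: $L_2^1\in\vW_1$. Then $\ini(u)=\ini(v)=z_1\cdots z_r$, say. For $1\le i<r$, substitute $z_{i+1}$ for $z_{i+2},\dots,z_r$ in $u\approx v$ and multiply on the left by $y^nu[i]v[i]y'$. By Lemma~\ref{L:long}(i), the variety $\vW_1$ satisfies $\lambda(u[i]\approx v[i])$. By (c), so does $\vW_2$.

One of the sets $\con(a)$ and $\con(a')$ contains the other, say $\con(a')\subseteq\con(a)$. Put $g=(a')^n$. Replace every letter outside $\con(a)$ by $z_1$ in $u\approx v$. The left-hand side becomes $\mathcal R$-related to $a$, and the right-hand side still begins with $a'$. Hence $ga\approx a$ holds in $\vW_1$, and by (a) in $\vW_2$. Therefore $\vW_2$ satisfies $gu\approx u$ and $gv\approx v$.

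It remains to prove, by induction on $i$, that $g\,u[i]\gR g\,v[i]$ in $\vW_2$. For $i=1$, both words are $\mathcal R$-related to $gz_1$. Suppose that the claim holds for some $i<r$. Then $h=(g\,u[i])^n$ is a left identity for both $g\,u[i]$ and $g\,v[i]$. Applying~\eqref{star} with the long word $hg$, we obtain $g\,u[i]z_{i+1}\gR g\,v[i]z_{i+1}$. By Lemma~\ref{L:long}(i), this is the claim for $i+1$.

\smallskip
Dually, $u\gL v$ in $\vW_2$. The maximal subgroup containing $e=u^n$ satisfies $u\approx v$ by (b). Hence Lemma~\ref{L:long}(ii) shows that $\vW_2$ satisfies $eue\approx eve$, and so $u\approx v$.
\end{proof}

Let $\overline w$ denote the reverse of a word $w$. Put $G_1=x_1$, let $I_1$ be the empty word, and for $r\ge2$ put
\[
G_r=x_r\overline{G}_{r-1},\qquad I_r=G_rx_r\overline{I}_{r-1}.
\]
We use two facts from the description of band varieties~\cite{GP}. First, every proper subvariety of $\vB$ satisfies $G_r\approx I_r$ for some $r\ge2$. Second, within $\vB$, each of the identities $G_r\approx I_r$ and $\overline G_r\approx\overline I_r$ implies both $G_{r+1}\approx I_{r+1}$ and $\overline G_{r+1}\approx\overline I_{r+1}$.

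If $\vB\nsubseteq\vW$, the \emph{level} of $\vW$ is the least $r\ge2$ such that the bands in $\vW$ satisfy both $G_r\approx I_r$ and $\overline G_r\approx\overline I_r$. At level $2$, these bands are semilattices.

\begin{lemma}
\label{L:level}
If $\vW\subseteq\vE$ has level $r\ge3$, then $\vW^\lambda$ and $\vW^\rho$ have level less than $r$.
\end{lemma}

\begin{proof}
By definition,
\[
\overline G_r=x_{r-1}\overline G_{r-2}x_r,\qquad
\overline I_r=x_{r-1}\overline G_{r-2}x_{r-1}\overline I_{r-2}x_r\overline G_r.
\]
Let $A$ and $A'$ be obtained from $\overline G_{r-2}$ and $\overline I_{r-2}$ by replacing each $x_i$ with $x_i^n$. Let $g$ be a long word that contains $x_1,\dots,x_{r-2}$. The idempotents of a member of $\vW$ form a band in $\vW$. So we may substitute $x_i^n$ for $x_i$ when $i\le r-2$, $g^n$ for $x_{r-1}$, and $z^n$ for $x_r$ in $\overline G_r\approx\overline I_r$. Since $g^nAg^n\approx g^n$, we get $g^nAz^n\gR g^nA'z^n$ in $\vW$. Multiplying by $g$ on the left and using Lemma~\ref{L:long}(i), we obtain $gAz\gR gA'z$.

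If $r\ge4$, then the bands in $\vW^\lambda$ satisfy $\overline G_{r-2}\approx\overline I_{r-2}$, so the level of $\vW^\lambda$ is at most $r-1$. If $r=3$, then $gx_1^nz\gR gz$ for every long $g$ containing $x_1$. Hence $\vW^\lambda$ satisfies $x^n\approx y^n$ and has level $2$. The argument for $\vW^\rho$ is dual.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nil}]
By Lemma~\ref{L:inclusion}, a subvariety $\vW$ of $\vV$ is determined by the following data:
\begin{itemize}
\item the identities from $\Phi$ that it satisfies;
\item its variety of groups;
\item which of $L_2^1$ and $R_2^1$ it contains;
\item the variety $\vW^\lambda$ if $L_2^1\in\vW$, and the variety $\vW^\rho$ if $R_2^1\in\vW$.
\end{itemize}
The last item is void at level $2$. If the groups in $\vV$ form a small variety, then Lemma~\ref{L:level} and induction show that $\vV$ has finitely many subvarieties of each level. No subvariety has larger level than $\vV$, so $\vV$ is small.

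Suppose that the groups in $\vV$ form a Cross variety. We show by induction on the level that every $\vW\subseteq\vV$ is finitely based. Let $\vW_2$ be defined within $\vE$ by the following identities:
\begin{itemize}
\item the identities from $\Phi$ that hold in $\vW$;
\item a finite basis of the groups in $\vW$, in which each of the letters $x_1,\dots,x_l$ is replaced by $ex_ie$, where $e=(x_1\cdots x_l)^n$;
\item if $L_2^1\in\vW$, the identities $\lambda(\sigma)$ with $\sigma$ in a finite basis of $\vW^\lambda$; otherwise, one identity of $\vW$ that fails in $L_2^1$;
\item the identities dual to those of the previous item.
\end{itemize}
All these identities hold in $\vW$; for the second item, use Lemma~\ref{L:long}(ii). Conversely, $\vW_2\subseteq\vW$ by Lemma~\ref{L:inclusion}. So $\vW$ is finitely based.

Finally, let $S\in\vV$ be finitely generated. Then $S^k$ is a finitely generated periodic completely regular semigroup with locally finite subgroups. Such a semigroup is finite~\cite{GR,Brown}, so $S$ is finite. Thus $\vV$ is locally finite and small, hence finitely generated.
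\end{proof}

\section{Main result}
\label{sec:main}

\begin{theorem}
\label{T:main}
Let $\vV$ be a variety of semigroups.
\begin{itemize}
\item[(i)] If $\vV$ is admissible, then the following are equivalent: $\vV$ is Cross; $\vV$ is small; $\vV$ excludes $\vN$.
\item[(ii)] Suppose that $\vV$ contains $\vU$ or its dual, or that $\vV$ contains $K$ and omits one of $L_2^1$ and $R_2^1$. Then $\vV$ is Cross if and only if it is admissible and excludes $\vN$. If the groups in $\vV$ are locally finite, this is also equivalent to $\vV$ being small.
\item[(iii)] Suppose that $\vV$ consists of nilpotent extensions of orthogroups. Then $\vV$ is small \textup[Cross\textup] if and only if it excludes $\vB$ and its groups form a small \textup[respectively, Cross\textup] variety.
\end{itemize}
\end{theorem}

\begin{proof}
(i) A Cross variety is small, and a small variety excludes $\vN$. The remaining implication follows from Lemma~\ref{L:degree} and Proposition~\ref{P:adm}.

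(ii) Cross varieties are locally finite. In view of (i), it therefore suffices to show that $\vV$ is admissible whenever it is small and its groups are locally finite. Such a variety excludes $\vN$ and so is periodic. Under each of our hypotheses $K\in\vV$, since $K\in\vU$ and $K$ is self-dual. Moreover, $\vV$ omits one of $L_2^1$ and $R_2^1$, either by assumption or by Proposition~\ref{P:U} and its dual.

By Proposition~\ref{P:K}, the variety $\vV$ contains no finite non-abelian group, and hence no non-abelian group at all. Suppose that a completely regular member of $\vV$ is not an orthogroup. Then one of its components has an entry $\gamma\ne1$ in its normalized sandwich matrix. The corresponding $2\times2$ Rees matrix subsemigroup over the finite group $\langle\gamma\rangle$ maps onto some $C_q$. This contradicts Proposition~\ref{P:K}.

(iii) The variety $\vB$ is not small, so the conditions are necessary. They are sufficient by Proposition~\ref{P:nil}.
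\end{proof}

By (i), the varieties $\vU$ and $\var K$ are themselves Cross. Propositions~\ref{P:K} and~\ref{P:U} show that no part of the definition of admissibility can be omitted in (i). All the following non-small varieties exclude $\vN$:
\begin{itemize}
\item $\var(K\times C)$ with $C$ a finite non-abelian group, whose members have commuting idempotents;
\item $\var(K\times C_q)$, which has abelian groups and omits both $L_2^1$ and $R_2^1$;
\item $\vU\vee\var R_2^1$, which is aperiodic.
\end{itemize}

The first corollary is the semigroup counterpart of the main theorems of~\cite{G20} and~\cite{GLZ}, in a much larger class. It is immediate from Theorem~\ref{T:main}(i).

\begin{corollary}
Among the varieties of aperiodic semigroups that do not contain all regular bands, $\vN$ is the only almost Cross variety, and every small variety is Cross.\qed
\end{corollary}

For an element $m$ of a finite semigroup, let $m^\omega$ be its idempotent power.

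\begin{corollary}
Let $S$ be a finite semigroup that is $\mathcal R$-trivial, or is $\mathcal L$-trivial, or has commuting idempotents and abelian subgroups. Then $\var S$ is Cross if and only if $amb=am^{\omega}mb$ whenever each of $a,m,b$ is a product of $|S|$ elements of $S$.
\end{corollary}

\begin{proof}
Each of the three properties is inherited by the finite members of the locally finite variety $\var S$. Hence this variety is admissible. Since $S^k=S^{|S|}$ for all $k\ge|S|$, the stated condition holds exactly when $S$ satisfies some identity $\delta_{k,n}$. Apply Lemma~\ref{L:degree} and Theorem~\ref{T:main}(i).
\end{proof}

The case $k=1$ of the last corollary is the theorem of Rasin~\cite{Rasin}.

\begin{corollary}
Let $S$ be a finite semigroup such that $S^k$ is an orthogroup for some $k$. Then $\var S$ is a Cross variety.
\end{corollary}

\begin{proof}
We have $\var S\subseteq\vE$ for a suitable $n$. The groups in $\var S$ lie in the variety generated by the subgroups of $S$, which is Cross by the Oates--Powell theorem~\cite{OP}. The idempotents of $S$ form a finite band, which generates a proper subvariety of $\vB$. Replacing each letter $x$ by $x^n$ in the identities of this band gives identities of $S$. Hence $\vB\nsubseteq\var S$, and Theorem~\ref{T:main}(iii) applies.
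\end{proof}

\end{document}
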